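\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[lmargin=35mm,rmargin=35mm,tmargin=30mm,bmargin=30mm]{geometry}
\renewcommand{\baselinestretch}{1.1}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}

\begin{document}

\title{\bf Forcing a sparse minor: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How large an average degree forces a given graph $H$ as a minor? Reed and Wood proved that $3.895\sqrt{\ln d}\,t$ suffices whenever $H$ has $t$ vertices and its average degree $d$ exceeds an absolute constant. We give a short, self-contained proof of their theorem, with $3$ in place of $3.895$. It uses one elementary lemma on minimal minors, applied twice, and a first-moment argument. The branch sets are connected from the start, and no concentration inequality or case analysis is needed.
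\end{abstract}

\section{Introduction}

A graph $G$ contains a graph $H$ as a \emph{minor} if there are disjoint sets $B_x\subseteq V(G)$, one for each $x\in V(H)$, such that every $G[B_x]$ is connected and some edge joins $B_x$ to $B_y$ whenever $xy\in E(H)$. The $B_x$ are called \emph{branch sets}. Equivalently, $H$ arises from $G$ by deletions and edge contractions. All graphs here are finite, simple and non-empty. Write $f(H)$ for the infimum of those $D$ for which average degree at least $D$ forces an $H$-minor.

Mader~\cite{Mader67,Mader68} showed that $f(H)$ is finite. For complete graphs, Kostochka~\cite{Kostochka84} and Thomason~\cite{Thomason84} found the order of magnitude, and Thomason~\cite{Thomason01} went on to prove that $f(K_t)=(\alpha+o(1))\sqrt{\ln t}\,t$ with $\alpha=0.638\ldots$. Myers and Thomason~\cite{MT05} extended this work to other dense graphs. Reed and Wood~\cite{RW16} gave a bound that remains useful for sparse graphs: if $H$ has $t$ vertices and sufficiently large average degree $d$, then $f(H)\leq 3.895\sqrt{\ln d}\,t$. Thomason and Wales~\cite{TW22} lowered the constant to $\alpha+o(1)$ as $d\to\infty$, which is optimal by a result of Norin, Reed, Thomason and Wood~\cite{NRTW20}.

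Our aim is a simple proof of the Reed--Wood theorem. We obtain it with a somewhat better constant than the original.

\begin{thm}
\label{Main}
There is a constant $d_0$ with the following property. If $H$ is a $t$-vertex graph of average degree $d\geq d_0$, then
$$f(H)\leq 3\sqrt{\ln d}\,t.$$
\end{thm}

Sections~\ref{sec:Dense} and~\ref{sec:Main} contain the whole proof, which invokes none of the cited results.

\subsection{Earlier Proofs}

Reed and Wood~\cite{RW16} pass to a dense minor using a lemma with five outcomes and numerically optimised constants. They then choose a random set for each vertex of $H$, and require these sets to have five properties, two of which come from Azuma's inequality. Sets with too few neighbours are enlarged in a second random round. Finally, unused vertices join up the components of each set and supply the missing edges.

The sharp bound of Thomason and Wales~\cite{TW22} takes more work. It treats dense and sparse host graphs separately, and already in the dense case it reserves two random sets, controlled by Chernoff bounds, with which to connect the branch sets.

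Alon, Krivelevich and Sudakov~\cite{AKS23} gave a short proof that $f(K_t)\leq(20+o(1))\sqrt{\ln t}\,t$. They work in a highly connected subgraph, where they choose random sets one at a time and connect each by short paths. Nguyen~\cite{Nguyen22} adapted this method to find $t$-vertex minors of edge density $1-\epsilon$ in graphs of average degree $O(\sqrt{\ln(1/\epsilon)}\,t)$. The constants in both papers are far above $3.895$.

\subsection{The Simplification}

Several of our ingredients are borrowed. The minimal-minor argument, and the idea of running it twice, go back to Mader~\cite{Mader68}; see \cite[Section~2]{RW16}. Random sets with few non-neighbours appear in Thomason's work on complete minors~\cite{Thomason84,Thomason01}. We estimate the probability that two such sets are non-adjacent as Reed and Wood do, and we follow them in tolerating $O(t)$ missing edges. From Thomason and Wales we take the device of sampling more than $t$ sets, discarding the bad ones, and only then assigning sets to vertices of $H$ at random.

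The saving comes from two observations. First, when the minimum degree is at least $\frac47$ of the number of vertices, a large random set is almost certainly connected. So the disconnected sets can be discarded too, and nothing has to be joined up later. Second, each surviving set dominates almost the whole graph. So almost any leftover vertex can supply a given missing edge, and we need no information about the leftover vertices except their number.

The dense minor is also easier to find, because a crude bound on its density is enough. This is achieved by adapting the size of the branch sets to the actual density, as in~\cite{Thomason01,TW22}.

\section{A Small Dense Minor}
\label{sec:Dense}

We state Mader's argument in a form that can be applied to its own output.

\begin{lem}
\label{Mader}
Let $k$ be a positive even integer. Let $G$ be an $n$-vertex graph with average degree at least $D$, where $D\geq k$ and $D\geq 2k-k^2/n$. Then $G$ has a minor with at most $D$ vertices and minimum degree at least $k$.
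\end{lem}

\begin{proof}
Call a graph $F$ \emph{heavy} if
$$|V(F)|\geq k\quad\text{and}\quad |E(F)|\geq k|V(F)|-\tfrac12k^2.$$
By hypothesis, $G$ is heavy. Let $F$ be a heavy minor of $G$ with $|V(F)|+|E(F)|$ minimum. No edge can be deleted, so $|E(F)|=k|V(F)|-\frac12k^2$. Hence some vertex $v$ of $F$ has degree at most $2k-k^2/|V(F)|\leq D$.

A graph on $k$ vertices has fewer than $\frac12k^2$ edges, so $|V(F)|>k$. Minimality now shows that $v$ is not isolated, and that contracting any edge $vw$ destroys at least $k+1$ edges. That is, $v$ and $w$ have at least $k$ common neighbours. The neighbours of $v$ therefore induce the required minor.
\end{proof}

One application gives minimum degree at least half the number of vertices. A second takes this ratio above one half.

\begin{lem}
\label{Twice}
For each positive integer $s$, every graph with average degree at least $28s$ has a minor with at most $14s$ vertices and minimum degree at least $8s$.
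\end{lem}

\begin{proof}
Lemma~\ref{Mader} with $(D,k)=(28s,14s)$ gives a minor with $n\leq 28s$ vertices and minimum degree at least $14s$. Since $16s-64s^2/n<14s$, we may apply Lemma~\ref{Mader} to this minor with $(D,k)=(14s,8s)$.
\end{proof}

\section{Main Result}
\label{sec:Main}

It remains to find $H$ in a dense graph.

\begin{lem}
\label{Embed}
Let $H$ be a $t$-vertex graph whose average degree $d$ is at least a sufficiently large absolute constant. Let $G$ be an $n$-vertex graph whose minimum degree $\delta$ satisfies
$$\delta\geq\tfrac47n\quad\text{and}\quad\delta\geq\tfrac45\sqrt{\ln d}\,t.$$
Then $H$ is a minor of $G$.
\end{lem}

The plan is to sample about $1.1t$ disjoint sets, keep $t$ of them that are connected and almost dominating, and assign these to the vertices of $H$. At most $2t$ edges of $H$ will be missing, and each costs one further vertex. Besides Markov's inequality, we use only the following fact: a uniformly random $r$-element subset of a set $V$ lies in a given $A\subseteq V$ with probability
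\begin{equation}
\label{Sample}
\binom{|A|}{r}\bigg/\binom{|V|}{r}\;\leq\;\left(\frac{|A|}{|V|}\right)^{r}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{Embed}]
Put
$$p:=\frac{\delta}{n},\qquad \ell:=\ceil{\frac{\sqrt{\ln d}}{\sqrt2\,p}},\qquad \mu:=e^{-2p^2\ell},\qquad m:=\floor{1.1t}.$$
Then
\begin{equation}
\label{Mu}
\mu^\ell\leq\frac1d\quad\text{and}\quad(1-p)^\ell\leq\left(\tfrac56\right)^\ell\mu.
\end{equation}
The first inequality is the choice of $\ell$. For the second, note that $(1-x)e^{2x^2}$ has derivative $-(2x-1)^2e^{2x^2}\leq0$, and equals $\frac12\sqrt e<\frac56$ at $x=\frac12$.

We have $t>d$, $\ell\geq\sqrt{(\ln d)/2}$, $\mu\leq e^{-\ell/2}$ and $n\geq\frac45\sqrt{\ln d}\,t$. So once $d$ exceeds an absolute constant, $t$ and $\ell$ are at least $3$, and each of
$$\frac tn,\qquad \mu,\qquad \beta:=2\left(\tfrac56\right)^\ell+\tbinom{\ell}{2}\left(\tfrac67\right)^{\ell-2}$$
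is at most $\frac1{100}$. It follows that
\begin{equation}
\label{Room}
\ell t\;\leq\;\frac{\sqrt{\ln d}\,t}{\sqrt2\,\delta}\,n+t\;\leq\;\frac{5n}{4\sqrt2}+\frac{n}{100}\;<\;0.9n.
\end{equation}
In particular $\ell m<n$, so we may choose a sequence $S_1,\dots,S_m$ of disjoint $\ell$-element subsets of $V(G)$ uniformly at random. For $S\subseteq V(G)$, let $M(S)$ be the set of vertices of $G$ with no neighbour in $S$. Call $S$ \emph{good} if $G[S]$ is connected and $|M(S)|\leq\mu n/2$, and \emph{bad} otherwise.

\medskip\noindent\emph{Most sets are good.}
A vertex $v$ lies in $M(S_i)$ exactly when $S_i\subseteq V(G)\setminus N(v)$. By \eqref{Sample} and \eqref{Mu},
$$\mathbb{E}|M(S_i)|\leq(1-p)^\ell n\leq\left(\tfrac56\right)^\ell\mu n,$$
so $|M(S_i)|>\mu n/2$ with probability at most $2(\frac56)^\ell$.

Next, list $S_i$ in random order, and condition on the vertices in two given positions. These have at least $2\delta-n\geq n/7$ common neighbours in $G$. By \eqref{Sample}, the other $\ell-2$ vertices of $S_i$ include none of them with probability at most $(\frac67)^{\ell-2}$. If this happens for no pair of positions, then $G[S_i]$ is connected.

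Thus $S_i$ is bad with probability at most $\beta$, and the expected number of bad sets is at most $\beta m\leq0.011t$. If fewer than $t$ sets are good, then at least $m-t+1>0.1t$ are bad. This has probability at most $0.11$.

\medskip\noindent\emph{Few edges are missing.}
Call two sets \emph{non-adjacent} if no edge of $G$ joins them. Fix $i<j$, and condition on a good value of $S_i$. Then $S_j$ is a uniformly random $\ell$-element subset of $V(G)\setminus S_i$, which has at least $n/2$ elements. If $S_i$ and $S_j$ are non-adjacent, then $S_j\subseteq M(S_i)$. By \eqref{Sample} and \eqref{Mu}, this has probability at most $\mu^\ell\leq1/d$. So the number of non-adjacent pairs of good sets has expectation at most $m^2/(2d)$, and exceeds $m^2/d$ with probability at most $\frac12$.

Since $0.11+\frac12<1$, there exist $t$ disjoint good sets among which at most $m^2/d$ pairs are non-adjacent. Fix these sets, and label them $(B_x:x\in V(H))$ by a uniformly random bijection. Call an edge $xy$ of $H$ \emph{missing} if $B_x$ and $B_y$ are non-adjacent. The expected number of missing edges is at most
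$$\frac{dt}{2}\cdot\frac{m^2/d}{\binom t2}\;=\;\frac{m^2}{t-1}\;\leq\;2t.$$
Fix a labelling with at most $2t$ missing edges.

\medskip\noindent\emph{Each missing edge costs one vertex.}
By \eqref{Room}, at least $n/10$ vertices lie outside $\bigcup_xB_x$. For each missing edge $xy$, the number of these vertices with a neighbour in both $B_x$ and $B_y$ is at least
$$\frac n{10}-|M(B_x)|-|M(B_y)|\;\geq\;\frac{n}{10}-\mu n\;\geq\;2t.$$
So we can greedily choose such a vertex for every missing edge $xy$, never using a vertex twice, and add it to one of $B_x$ and $B_y$. The enlarged sets are disjoint and connected, and no edge is now missing. They are the branch sets of an $H$-minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Take $d_0\geq140$ large enough for Lemma~\ref{Embed}. Let $G$ have average degree at least $3\sqrt{\ln d}\,t$, and put $s:=\lceil\sqrt{\ln d}\,t/10\rceil$. Since $t>d\geq140$,
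$$28s\;\leq\;2.8\sqrt{\ln d}\,t+28\;\leq\;3\sqrt{\ln d}\,t.$$
By Lemma~\ref{Twice}, $G$ has a minor $G'$ with $n\leq14s$ vertices and minimum degree $\delta\geq8s$. Thus $\delta\geq\frac47n$ and $\delta\geq\frac45\sqrt{\ln d}\,t$. By Lemma~\ref{Embed}, $H$ is a minor of $G'$, and hence of $G$.
\end{proof}

\section{Open Problems}

The proof suggests two questions.

\begin{itemize}
\item Does the sharp bound of Thomason and Wales~\cite{TW22} have a comparably short proof? Our first use of Lemma~\ref{Mader} already halves the guaranteed degree, so such a proof would presumably have to look beyond the neighbourhood of one vertex.

\item The constant $d_0$ obtained above is very large, since $\ell$ grows only like $\sqrt{\ln d}$. What is the least $c$ such that $f(H)\leq c\sqrt{\ln(d+2)}\,t$ for every $t$-vertex graph $H$ of average degree $d$, with no lower bound on $d$?
\end{itemize}

\begin{thebibliography}{99}

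\bibitem{AKS23}
N.~Alon, M.~Krivelevich and B.~Sudakov.
Complete minors and average degree: a short proof.
\emph{J. Graph Theory}, 103:599--602, 2023. arXiv:2202.08530.

\bibitem{Kostochka84}
A.~V. Kostochka.
Lower bound of the Hadwiger number of graphs by their average degree.
\emph{Combinatorica}, 4:307--316, 1984.

\bibitem{Mader67}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\emph{Math. Ann.}, 174:265--268, 1967.

\bibitem{Mader68}
W.~Mader.
Homomorphies\"atze f\"ur Graphen.
\emph{Math. Ann.}, 178:154--168, 1968.

\bibitem{MT05}
J.~S. Myers and A.~Thomason.
The extremal function for noncomplete minors.
\emph{Combinatorica}, 25:725--753, 2005.

\bibitem{Nguyen22}
T.~H. Nguyen.
Linear-sized minors with given edge density.
arXiv:2206.14309, 2022.

\bibitem{NRTW20}
S.~Norin, B.~Reed, A.~Thomason and D.~R. Wood.
A lower bound on the average degree forcing a minor.
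\emph{Electron. J. Combin.}, 27(2), 2020. arXiv:1907.01202.

\bibitem{RW16}
B.~Reed and D.~R. Wood.
Forcing a sparse minor.
\emph{Combin. Probab. Comput.}, 25:300--322, 2016. arXiv:1402.0272.

\bibitem{Thomason84}
A.~Thomason.
An extremal function for contractions of graphs.
\emph{Math. Proc. Cambridge Philos. Soc.}, 95:261--265, 1984.

\bibitem{Thomason01}
A.~Thomason.
The extremal function for complete minors.
\emph{J. Combin. Theory Ser. B}, 81:318--338, 2001.

\bibitem{TW22}
A.~Thomason and M.~Wales.
On the extremal function for graph minors.
\emph{J. Graph Theory}, 101:66--78, 2022. arXiv:1907.11626.

\end{thebibliography}

\end{document}
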